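# Bounds on lepton flavour violating Z′ interactions for light and heavy mediators, and their impact on the CP violation sensitivity of long-baseline experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

A Z′ boson with family-dependent charges can generate the flavour-changing non-standard interaction (NSI) $\varepsilon_{e\tau}$, which can distort measurements of leptonic CP violation. Tau decays limit this parameter when the Z′ is heavy, but the contact-interaction argument fails when it is light. We obtain a bound for any number of light bosons coupled to the lepton doublets, whatever their masses and decay modes. It reads $|\varepsilon_{e\tau}|<8.6\times10^{-4}\sqrt C$, where $C$ is a ratio of gauge charges, of order one in the usual models. For every anomaly-free combination of baryon number and the family lepton numbers we remove the dependence on $C$, and find $|\varepsilon_{e\tau}|\lesssim2\times10^{-3}$ for all masses above 5 MeV. We then bound analytically the resulting change in the CP violation significance of NOνA and DUNE, for arbitrary systematic errors.

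## I. Introduction

The gauge interactions of the Standard Model (SM) treat the three lepton families alike. A Z′ boson with family-dependent charges breaks this universality, and in the charged-lepton mass basis it generally changes flavour too. Such bosons were widely studied in connection with the $B$-decay anomalies. They are also a simple source of neutrino NSI [1], and a complex $\varepsilon_{e\tau}$ has been proposed as an explanation of the difference between NOνA and T2K [2].

Soumya and Mohanta [3] connected the two subjects. From $B_d\to\tau^\pm e^\mp$ they obtained $|\varepsilon_{e\tau}|<0.7$ for a 1 TeV boson with electroweak-size couplings. They found that $\varepsilon_{e\tau}=0.3$ substantially changes the CP violation sensitivity of NOνA and DUNE. The present situation is as follows.

- Oscillation data give $|\varepsilon_{e\tau}|<0.074$ at KM3NeT/ORCA and $|\varepsilon_{e\tau}|\le0.18$ at DeepCore [4]. These limits hold for both light and heavy mediators.
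- For heavy mediators, gauge invariance ties NSI to charged lepton flavour violation [5]. Cherchiglia [6] recently obtained $|\varepsilon_{e\tau}|\lesssim1.5\times10^{-3}$ from $\tau\to e\omega$ for semileptonic dimension-six operators.
- For light mediators, longitudinal emission enhances $\tau\to\ell Z'$ [7]. Farzan and Shoemaker [8] combined this decay with $\pi^0\to\gamma Z'$ in a specific model. Near 10 MeV they found $1.5\times10^{-3}$ per quark and chirality, or $1.8\times10^{-2}$ in the normalization used here. They noted that sizeable NSI need quark charges far larger than lepton charges.
- The surveys of anomaly-free models in Refs. [9, 10] cover a wide mass range, but treat only flavour-diagonal couplings.

Light bosons are the standard way of obtaining large NSI, yet to our knowledge no general bound of the strength of Ref. [6] exists for them. We supply one. The main step is to show that the NSI matrix measured in oscillations controls the strength of the new force between two samples of ordinary matter. The lifetime of the $\tau$ then limits $\varepsilon_{e\tau}$ without any search for the boson itself.

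Section II derives the bounds. Section III treats neutrino propagation, and Section IV the event spectra and the CP violation sensitivity. Section V gives our conclusions and the limits of their validity.

## II. New physics effects from τ decays

Consider neutral vector mass eigenstates $Z'_i$ with masses $M_i$ and interactions

$$
\mathcal L=-\sum_i Z'_{i\mu}\Big[G^i_{\alpha\beta}\,\bar\nu_\alpha\gamma^\mu P_L\nu_\beta+(G^i_{\alpha\beta}-a_i\delta_{\alpha\beta})\,\bar\ell_\alpha\gamma^\mu P_L\ell_\beta+\tilde G^i_{\alpha\beta}\,\bar\ell_\alpha\gamma^\mu P_R\ell_\beta+\sum_q\bar q\gamma^\mu(g^i_{qL}P_L+g^i_{qR}P_R)q\Big]. \tag{1}
$$

The matrices $G^i$ and $\tilde G^i$ are arbitrary and Hermitian. As in Ref. [3], $SU(2)_L$ makes the flavour-changing couplings of neutrinos and left-handed charged leptons equal. The universal shift $a_i$ allows for mixing with the photon and the $Z$. Flavour change by $Z$ exchange is of relative order $M_i^2/M_Z^2$ for a light boson and is dropped. For a heavy boson it is one more contact term.

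Write $g_{eL}=G_{ee}-a$, $g_{eR}=\tilde G_{ee}$ and $g_f=(g_{fL}+g_{fR})/2$. The nucleon couplings are $g_p=2g_u+g_d$ and $g_n=g_u+2g_d$. For matter with equal numbers of electrons, protons and neutrons, the NSI matrix is

$$
\varepsilon_{\alpha\beta}=\varepsilon^e_{\alpha\beta}+3\varepsilon^u_{\alpha\beta}+3\varepsilon^d_{\alpha\beta}=\sum_i\frac{G^i_{\alpha\beta}\,g^i_m}{\sqrt2G_FM_i^2},\qquad g_m=g_e+g_p+g_n . \tag{2}
$$

Forward scattering transfers no momentum, so Eq. (2) holds down to $M_i\sim10^{-12}$ eV [10]. The $b$–$d$ coupling probed by $B_d\to\tau e$ does not appear in it and will not be needed.

We treat the new interactions at tree level and neglect $m_e$ in $\tau$ decays. Experimental limits are at 90% C.L. unless stated otherwise.

### A. Extraction of the NSI parameter from τ → eZ′ and oscillation data

Let $\mathrm{spr}(A)$ denote the difference between the largest and smallest eigenvalues of a Hermitian matrix $A$. Define the charge ratio $C$ as the smallest number for which

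$$
\Big|\sum_i x_i\,g_m^i\Big|\le C\;\mathrm{spr}\Big(\sum_i x_i\,G^i\Big)\qquad\text{for all real }x_i . \tag{3}
$$

For one boson, $C=|g_m|/\mathrm{spr}(G)$. The gauge coupling cancels in this ratio, and mixing with the photon does not change it because matter is neutral. For small flavour rotations one finds:

| Gauge charge | $B-3L_e$ | $L_e-L_\tau$ | $B-3L_\tau$ | $B-\frac32(L_\mu+L_\tau)$ |
|---|---|---|---|---|
| $C$ | 1/3 | 1/2 | 2/3 | 4/3 |

A horizontal $SU(3)$ under which the left- and right-handed leptons are both triplets has $C\le2/3$. In general, $C$ is large only if some combination of the bosons couples to matter much more strongly than it distinguishes the neutrino flavours.

The strength of the new force between two samples of matter, in Fermi units, is

$$
\xi=\sum_i\frac{(g_m^i)^2}{\sqrt2G_FM_i^2}. \tag{4}
$$

Choose $x_i=g_m^i/(\sqrt2G_FM_i^2)$ in Eq. (3). The left side becomes $\xi$, and by Eq. (2) the matrix on the right becomes $\varepsilon$. Hence

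$$
\xi\le C\;\mathrm{spr}(\varepsilon). \tag{5}
$$

Every term of $\xi$ is non-negative, so different bosons cannot cancel in this bound.

Oscillations constrain $\mathrm{spr}(\varepsilon)$ directly. Global fits [11] keep the differences of diagonal entries in Earth matter below about 1.5 for the standard solar solution, and below about 4 when the LMA-Dark solution is admitted. The off-diagonal entries are several times smaller. We adopt the conservative input

$$
\mathrm{spr}(\varepsilon)\le5 . \tag{6}
$$

Call a boson light if $M_i\le m_\tau/\sqrt2=1.26$ GeV. It is then emitted on shell, with

$$
\mathrm{Br}(\tau\to eZ'_i)=\frac{m_\tau^3}{32\pi\Gamma_\tau}\,\frac{|G^i_{e\tau}|^2+|\tilde G^i_{e\tau}|^2}{M_i^2}\;\phi\!\left(\frac{M_i^2}{m_\tau^2}\right),\qquad\phi(r)=(1-r)^2(1+2r). \tag{7}
$$

Let $\mathcal B$ be the sum of these branching ratios, and $\phi_{\min}$ the smallest of the phase-space factors. Since $\phi$ decreases on $[0,1]$, we have $\phi_{\min}\ge\phi(1/2)=1/2$.

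If all the bosons are light, the Cauchy–Schwarz inequality applied to Eq. (2) gives

$$
|\varepsilon_{e\tau}|^2\le\xi\sum_i\frac{|G^i_{e\tau}|^2}{\sqrt2G_FM_i^2}\le\frac{k\,\mathcal B\,\xi}{\phi_{\min}},\qquad k=\frac{32\pi\Gamma_\tau}{\sqrt2G_Fm_\tau^3}=2.46\times10^{-6}. \tag{8}
$$

Together with Eq. (5), this yields

$$
\boxed{\;|\varepsilon_{e\tau}|^2\le\frac{k}{\phi_{\min}}\;\mathcal B\;C\;\mathrm{spr}(\varepsilon).\;} \tag{9}
$$

If heavier bosons are also present, Eq. (9) still bounds the contribution of the light ones, because their share of $\xi$ cannot exceed $\xi$. For a single boson with $\tilde G_{e\tau}=0$ every step is an equality, so the constant is optimal.

We next bound $\mathcal B$ without assuming how the bosons decay. The SM modes and the new modes must fit within the measured total width:

$$
\mathcal B\le1-\frac{\tau_\tau}{1632\ \mathrm{fs}}\,\big(1+0.9726+R_\tau^{\rm SM}\big). \tag{10}
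$$

Here $(1632\ \mathrm{fs})^{-1}$ is the SM width of $\tau\to e\nu\bar\nu$. The terms $0.9726$ and $R_\tau^{\rm SM}$ are the muonic and hadronic widths in that unit [12].

The hadronic term is $3S_{\rm EW}(1+\delta_{\rm QCD})$ with $S_{\rm EW}=1.020$, less a strange-mass correction of about 0.01. Lattice QCD gives $\alpha_s(m_\tau)\simeq0.315$ independently of $\tau$ data [13]. The perturbative part of $\delta_{\rm QCD}$ is then about 0.18–0.20, depending on the resummation, and the non-perturbative part is below 0.01 in magnitude [12].

We allow $\delta_{\rm QCD}$ to be as low as 0.15, so that $R_\tau^{\rm SM}\ge3.50$. The lifetime $\tau_\tau=290.3\pm0.5$ fs [13] exceeds 289.5 fs, and Eq. (10) gives

$$
\mathcal B<0.03 . \tag{11}
$$

Equations (6), (9) and (11) imply

$$
\boxed{\;|\varepsilon_{e\tau}|<8.6\times10^{-4}\,\sqrt C\;} \tag{12}
$$

for any number of light bosons with any decay modes.

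For a single invisible boson we may instead use the Belle limit [14],

$$
\mathrm{Br}(\tau\to e+\text{invisible boson})<6.4\times10^{-4}\qquad(95\%\ \text{C.L.}). \tag{13}
$$

This is its weakest value over masses from 0 to 1.6 GeV. The limit was set for spin zero, but the two-body decay of an unpolarized $\tau$ is isotropic for either spin. It gives $|\varepsilon_{e\tau}|<1.3\times10^{-4}\sqrt C$.

Equation (12) makes the observation of Ref. [8] general and quantitative. The benchmark $\varepsilon_{e\tau}=0.3$ of Ref. [3] requires $C>1.2\times10^5$. Even the most optimistic DUNE sensitivity quoted in Ref. [6], $|\varepsilon_{e\tau}|=0.016$, requires $C>340$.

### B. Extraction of the NSI parameter from τ → eω and τ → 3e

Now take one boson with $M\ge m_\tau/\sqrt2$ and width $\gamma M$. We follow the use of $\tau\to e\omega$ in Ref. [6], adding the electron coupling and keeping the propagator. At momentum transfer squared $s$, the contact amplitude is multiplied by

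$$
D(s)=\frac1{1-s/M^2-i\gamma}. \tag{14}
$$

The longitudinal part of the propagator vanishes against the currents involved. For $0\le s\le m_\tau^2\le2M^2$ we have $|D|^2\ge1/(1+\gamma^2)$. The terms with $\tilde G_{e\tau}$ lead to different final helicities, so they only increase the rates.

For an ideally mixed $\omega$ with $f_\omega=197$ MeV [15],

$$
\mathrm{Br}(\tau\to e\omega)\ge\frac{G_F^2f_\omega^2m_\tau^3}{32\pi\Gamma_\tau}\,\phi\!\left(\frac{m_\omega^2}{m_\tau^2}\right)\frac{|\varepsilon^u_{e\tau}+\varepsilon^d_{e\tau}|^2}{1+\gamma^2}=0.117\,\frac{|\varepsilon^u_{e\tau}+\varepsilon^d_{e\tau}|^2}{1+\gamma^2}. \tag{15}
$$

The limit $2.4\times10^{-8}$ [16] gives $3|\varepsilon^u_{e\tau}+\varepsilon^d_{e\tau}|<1.36\times10^{-3}\sqrt{1+\gamma^2}$.

Split $\varepsilon^e_{e\tau}=\varepsilon^L+\varepsilon^R$ according to the chirality of the flavour-diagonal electron current. The contact rate is $\mathrm{Br}(\tau\to3e)=0.178\,(2|\varepsilon^L|^2+|\varepsilon^R|^2)$ [17]. The $\varepsilon^R$ amplitude acquires one factor of $D$. The $\varepsilon^L$ amplitude acquires $[D(s_1)+D(s_2)]/2$, where $s_{1,2}$ are the two $e^+e^-$ squared masses. These two terms can cancel if $M<m_\tau$.

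For the $\varepsilon^L$ term we therefore keep only the region $s_1,s_2\le m_\tau^2/2$. There $u_j=1-s_j/M^2$ lies in $[0,1]$, and

$$
|D(s_1)+D(s_2)|^2=\frac{(u_1+u_2)^2+4\gamma^2}{(u_1^2+\gamma^2)(u_2^2+\gamma^2)}\ge\frac4{1+\gamma^2}. \tag{16}
$$

The inequality follows from $(u_1+u_2)^2\ge4u_1u_2$, $u_1u_2\le1$ and $1+u_1u_2\ge u_1^2+u_2^2$.

The contact Dalitz density is proportional to $z(1-z)$, with $z=1-(s_1+s_2)/m_\tau^2$. Its total integral is $\int_0^1z(1-z)^2dz=1/12$. Each of the two discarded corners contributes $\int_0^{1/2}z(1-z)(\frac12-z)\,dz=1/64$. The retained fraction is thus $5/8$, and

$$
\mathrm{Br}(\tau\to3e)\ge\frac{0.178}{1+\gamma^2}\Big(\frac54|\varepsilon^L|^2+|\varepsilon^R|^2\Big)\ge\frac{0.178}{1+\gamma^2}\cdot\frac59\,|\varepsilon^e_{e\tau}|^2 . \tag{17}
$$

The limit $2.5\times10^{-8}$ [18] gives $|\varepsilon^e_{e\tau}|<5.1\times10^{-4}\sqrt{1+\gamma^2}$. Adding the two contributions, for $\gamma\le0.3$,

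$$
|\varepsilon_{e\tau}|<1.9\times10^{-3}\sqrt{1+\gamma^2}<2\times10^{-3}. \tag{18}
$$

No condition on the charges has been used. Equation (18) also covers any number of bosons far above $m_\tau$, since their contact terms simply add. The uncertainty in $f_\omega$ and the neglected $\rho$–$\omega$ and $\omega$–$\phi$ mixings affect the hadronic part at about the 10% level, given the similar limits on $\tau\to e\rho$ and $\tau\to e\phi$ [16].

### C. Anomaly-free models with arbitrary charges

Equation (12) weakens when $C$ is large. We now close this gap for the anomaly-free family of Ref. [9]. With the gauge coupling absorbed, its generator is

$$
bB+l_eL_e+l_\mu L_\mu+l_\tau L_\tau,\qquad 3b+l_e+l_\mu+l_\tau=0 . \tag{19}
$$

We allow arbitrary unitary rotations of the left- and right-handed leptons to the mass basis. We also allow kinetic mixing, but not $Z$–$Z'$ mass mixing. Any decays of the Z′ to new particles are taken to be invisible.

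We take $M\ge5$ MeV, the range usually considered because of cosmological constraints [8, 9]. By Eq. (18), only $M\le m_\tau/\sqrt2$ remains to be treated. There kinetic mixing adds $a$ times the electric charge, so that

$$
G=-b+\Lambda,\qquad\tilde G=-b-a+\tilde\Lambda,\qquad g_p=b+a,\qquad g_n=b,\qquad g_m=b+\lambda, \tag{20}
$$

where $\lambda=g_e+g_p=(\Lambda_{ee}+\tilde\Lambda_{ee})/2$.

The matrices $\Lambda$ and $\tilde\Lambda$ are traceless and have the same eigenvalues, with spread $\sigma=\mathrm{spr}(G)$. Diagonal entries lie between the extreme eigenvalues. Each is therefore at most $2\sigma/3$ in modulus, and $|\Lambda_{ee}-\tilde\Lambda_{ee}|\le\sigma$.

By Eqs. (8) and (11), $\xi\le24$ is enough to give $|\varepsilon_{e\tau}|<1.9\times10^{-3}$. There are three cases.

**Case 1: $|b|\le4\sigma$.** Here $C\le14/3$, and Eqs. (5) and (6) give $\xi<24$.

In the other two cases $|b|>4\sigma$, so the boson is close to $B-L$. With $\xi_b=b^2/(\sqrt2G_FM^2)$ we then have

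$$
|G_{\alpha\alpha}|\ge\tfrac56|b|,\qquad|\lambda|\le\tfrac16|b|,\qquad|g_{eL,R}-g_e|\le\tfrac18|b|,\qquad\xi\le\tfrac{49}{36}\,\xi_b . \tag{21}
$$

Such a boson must couple to neutrinos. Kinetic mixing can hide it from electron targets or from nuclear targets, but not from both.

**Case 2: $|b|>4\sigma$ and $|g_e|\ge|b|/2$.** Equation (21) gives $|g_{eR}|\ge3|b|/8$, and hence $|G_{ee}\,g_{eR}|\ge5b^2/16$.

Up to terms of order $m_e/E$, the $\bar\nu_ee$ cross section at recoil energy $T$ is proportional to $c_R^2+c_L^2(1-T/E)^2$. In the SM $c_R=0.23$ and $c_L=0.73$, so this expression is at most 0.59. The Z′ shifts $c_R$ by

$$
\frac{G_{ee}\,g_{eR}}{2\sqrt2G_F\,(M^2+2m_eT)}, \tag{22}
$$

and flavour-changing scattering only adds events.

TEXONO measured $1.08\pm0.21\pm0.16$ times the SM rate for $3<T<8$ MeV [19]. If the shift exceeded $3/2$ in modulus throughout this window, then $c_R^2>1.6$ and the rate would be more than 2.7 times the SM value. This is excluded, so

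$$
\tfrac5{16}\,\xi_b\le3\,\Big(1+\frac{8.2\ \mathrm{MeV}^2}{M^2}\Big). \tag{23}
$$

For $M\ge5$ MeV this gives $\xi<18$.

**Case 3: $|b|>4\sigma$ and $|g_e|<|b|/2$.** Now $|g_p|=|\lambda-g_e|\le2|b|/3$. Caesium and iodine have proton-to-neutron ratio $y\le0.72$, so $|g_n+yg_p|\ge0.52|b|$.

In coherent scattering, the SM amplitude per neutron has modulus at most $1/2$. With equal proton and neutron form factors, the Z′ adds to it

$$
\frac{G_{\alpha\alpha}\,(g_n+yg_p)}{\sqrt2G_F\,(M^2+Q^2)}, \tag{24}
$$

where $Q\le m_\mu$ at a stopped-pion source.

COHERENT measured $(165^{+30}_{-25})\times10^{-40}\,\mathrm{cm}^2$ on CsI, against an SM value of $(189\pm6)\times10^{-40}\,\mathrm{cm}^2$ [20]. If the addition exceeded $5/4$ in modulus for both beam flavours and all $Q$, the rate would be more than 2.25 times the SM value. This is excluded, so $\frac56(0.52)\,\xi_b\le\frac54(1+m_\mu^2/M^2)$, and

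$$
\xi\le3.93\,\Big(1+\frac{m_\mu^2}{M^2}\Big). \tag{25}
$$

For $M\ge50$ MeV this gives $\xi<22$.

Between 5 and 50 MeV it gives only $\xi<1760$, but in this range the boson decays mostly invisibly. Its only open two-body SM channels are $\nu\bar\nu$ and $e^+e^-$. In units of $M/24\pi$,

$$
\Gamma_{\nu\bar\nu}=\mathrm{Tr}\,G^2\ge3b^2,\qquad\Gamma_{ee}\le g_{eL}^2+g_{eR}^2\le\tfrac{17}{32}\,b^2 . \tag{26}
$$

The invisible fraction is at least $96/113$, so Eq. (13) gives $\mathcal B<7.6\times10^{-4}$. With $\phi\simeq1$, Eq. (8) yields $|\varepsilon_{e\tau}|^2<3.3\times10^{-6}$, and again $|\varepsilon_{e\tau}|<1.9\times10^{-3}$.

The three cases are exhaustive. Together with Eq. (18), they show that

$$
\boxed{\;|\varepsilon_{e\tau}|\lesssim2\times10^{-3}\quad\text{for all }M\ge5\ \mathrm{MeV}\;} \tag{27}
$$

in the family (19), for all charges, flavour rotations and values of the kinetic mixing.

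## III. Neutrino propagation with a bounded NSI parameter

We write the propagation Hamiltonian as

$$
H(x)=H_0(x)+W(x),\qquad W(x)=V(x)\big(\varepsilon_{e\tau}|\nu_e\rangle\langle\nu_\tau|+\text{h.c.}\big). \tag{28}
$$

The potential $V(x)=\sqrt2G_Fn_e(x)$ may have any profile, and $V$ denotes its maximum. The matrix $H_0$ contains the vacuum term, the standard potential and arbitrary diagonal NSI. As in Ref. [3], we set $\varepsilon_{e\mu}=\varepsilon_{\mu\tau}=0$. The argument is the same for antineutrinos.

Let $\psi$ and $\psi_0$ evolve from the same initial state under $H$ and $H_0$. If $U$ is the unitary propagator of $H$, then $\psi(L)-\psi_0(L)=-i\int_0^LU(L,x)W(x)\psi_0(x)\,dx$. Since $W$ annihilates $\nu_\mu$,

$$
\|\psi(L)-\psi_0(L)\|\le|\varepsilon_{e\tau}|\,V\int_0^L\sin\vartheta(x)\,dx,\qquad\cos\vartheta=|\langle\nu_\mu|\psi_0\rangle| . \tag{29}
$$

We bound $\vartheta$ by the Mandelstam–Tamm argument [21]. The Schrödinger equation gives $|d\cos^2\vartheta/dx|\le2h\sin\vartheta\cos\vartheta$, where $h^2=|(H_0)_{e\mu}|^2+|(H_0)_{\tau\mu}|^2$. Thus $|d\vartheta/dx|\le h$.

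The quantity $h$ is the standard deviation of $m^2/2E$ in the state $\nu_\mu$. It is therefore at most $\Delta m^2/4E$, where $\Delta m^2$ is the largest splitting. An initial $\nu_\mu$ has $\vartheta(0)=0$, so integration gives

$$
\|\psi(L)-\psi_0(L)\|\le|\varepsilon_{e\tau}|\,VL\,\eta,\qquad
\eta=\begin{cases}(1-\cos\Delta)/\Delta,&\Delta\le\pi/2,\\[2pt]1-(\pi/2-1)/\Delta,&\Delta\ge\pi/2,\end{cases} \tag{30}
$$

with $\Delta=\Delta m^2L/4E$. At the first oscillation maximum $\eta=2/\pi$. For any other initial flavour, or for non-zero $\varepsilon_{e\mu}$ and $\varepsilon_{\mu\tau}$, the bound holds with $\eta=1$. No expansion in $\varepsilon_{e\tau}$ or in the mixing angles has been made.

## IV. Implications for NOνA and DUNE

### A. Effect on the oscillation probability and event spectra

A density of $2.85\ \mathrm{g/cm^3}$ gives $VL=0.45$ for NOνA (810 km) and $VL=0.72$ for DUNE (1300 km). With $\zeta=|\varepsilon_{e\tau}|VL\eta$, Eq. (30) implies

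$$
|P-P_0|\le2\zeta\sqrt{P_0}+\zeta^2 . \tag{31}
$$

For the appearance channel, with $P_0\le0.1$ and $\Delta m^2=2.5\times10^{-3}\ \mathrm{eV}^2$, this gives:

| | Shift for $\varepsilon_{e\tau}=0.3$, normal ordering [3] | Largest shift allowed by Eq. (27) |
|---|---|---|
| NOνA, 2 GeV | 0.02–0.03 | $3.2\times10^{-4}$ |
| DUNE, 2.5 GeV | 0.04–0.05 | $6.0\times10^{-4}$ |

The expected number of events in bin $j$ has the form

$$
n_j=n_j^{\rm bg}+\sum_{\alpha,\beta}\int dE\;K_{j\alpha\beta}(E)\,|A_{\alpha\beta}(E)|^2 . \tag{32}
$$

Here $A_{\alpha\beta}$ is the oscillation amplitude, and $\alpha$ runs over all beam components in both running modes. The non-negative kernel $K$ contains the flux, charged-current cross section, efficiency and smearing. The term $n_j^{\rm bg}$ collects the events unaffected by oscillations.

Choose $w_\alpha(E)$ with $\sum_jK_{j\alpha\beta}\le w_\alpha$ for every $\beta$. One choice is the unoscillated charged-current spectrum at full efficiency, evaluated with the largest of the three cross sections.

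By Eq. (32), $\sqrt{n_j}$ is the norm of the vector $(\sqrt{n_j^{\rm bg}},\sqrt KA)$. Let a superscript 0 denote $\varepsilon_{e\tau}=0$. The triangle inequality gives

$$
\Big(\sqrt{n_j}-\sqrt{n_j^0}\Big)^2\le\sum_{\alpha,\beta}\int dE\,K_{j\alpha\beta}\,|A_{\alpha\beta}-A^0_{\alpha\beta}|^2 .
$$

Summing over the bins and using Eq. (30),

$$
\sum_j\Big(\sqrt{n_j}-\sqrt{n_j^0}\Big)^2\le|\varepsilon_{e\tau}|^2(VL)^2N,\qquad N=\sum_\alpha\int dE\,w_\alpha\,\eta_\alpha^2 . \tag{33}
$$

Since $\eta\le1$, $N$ is at most the unoscillated number of charged-current events.

### B. Effect on the CP violation sensitivity

The usual expected significance $S=\sqrt{\Delta\chi^2}$ is defined by

$$
S(n)^2=\min_\theta\Big[\sum_jd\big(n_j,\bar n_j(\theta)\big)+p(\theta)\Big],\qquad d(n,\bar n)=2\Big(\bar n-n+n\ln\frac n{\bar n}\Big). \tag{34}
$$

The parameters $\theta$ range over any fixed family of CP-conserving hypotheses. This family may include oscillation parameters, NSI and systematic errors, with any penalty $p\ge0$.

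At fixed $\bar n$, differentiation gives $|\partial\sqrt d/\partial\sqrt n|=\kappa(n/\bar n)$, where

$$
\kappa(t)^2=\frac{2t\ln^2t}{1-t+t\ln t}=\frac2{\int_0^1(1-u)\,t^{-u}\,du}. \tag{35}
$$

The second form shows that $\kappa$ is increasing. It varies slowly: $\kappa(1)=2$, $\kappa(4)=2.46$ and $\kappa(10)=2.75$.

Let $t$ be an upper bound on $n_j/\bar n_j$ and $n_j^0/\bar n_j$ at the best-fit points of both data sets. At either point, $\sqrt d$ in bin $j$ then differs between the data sets by at most $\kappa(t)|\sqrt{n_j}-\sqrt{n_j^0}|$.

Evaluate the bracket in Eq. (34) for the data $n$ at the best fit to $n^0$. Its square root is the norm of the vector $(\sqrt{d_j},\sqrt p)$, so

$$
S(n)\le S(n^0)+\kappa(t)\Big[\sum_j\big(\sqrt{n_j}-\sqrt{n_j^0}\big)^2\Big]^{1/2}.
$$

Exchanging $n$ and $n^0$ and using Eq. (33), we obtain

$$
\boxed{\;|S(n)-S(n^0)|\le\kappa(t)\,|\varepsilon_{e\tau}|\,VL\,\sqrt N.\;} \tag{36}
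$$

This holds for every true $\delta_{CP}$, NSI phase and mass ordering.

Take $t=4$, which means that the CP-conserving fits underpredict no bin by more than a factor of four. Equation (27) then gives

$$
|S-S^0|\lesssim0.22\sqrt{N/10^4}\quad(\text{NO}\nu\text{A}),\qquad|S-S^0|\lesssim0.35\sqrt{N/10^4}\quad(\text{DUNE}). \tag{37}
$$

An exposure like that of Ref. [3] corresponds to a few times $10^4$ unoscillated events at DUNE. For $4\times10^4$ events the shift is at most $0.7\sigma$, even with $\eta=1$. If CP is otherwise conserved, so that $S^0=0$, a false expected signal of $3\sigma$ at DUNE requires $N>7\times10^5$.

## V. Summary and conclusions

Our main result is the inequality (9). It bounds $\varepsilon_{e\tau}$ by the rate of $\tau\to eZ'$, the eigenvalue spread of the NSI matrix and one ratio of charges. It holds for any number of bosons below 1.26 GeV and gives $|\varepsilon_{e\tau}|<8.6\times10^{-4}\sqrt C$ without assumptions on their decays.

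In the anomaly-free family (19), the bound is $|\varepsilon_{e\tau}|\lesssim2\times10^{-3}$ for all charges and all masses above 5 MeV. This is 350 times stronger than the limit of Ref. [3]. It is also more than 30 times stronger than the oscillation limits, which to our knowledge were the only ones covering the whole family. For very heavy bosons we essentially recover Ref. [6]; the advance is that lowering the mass does not relax that bound. Equation (36) converts these limits into a bound on the change in CP violation significance, which stays below one standard deviation at the exposures considered.

The numerical values rest on the input (6) and on published limits used without recomputing acceptances. We do not assign them a joint confidence level. The value $2\times10^{-3}$ is not established in three situations:

- The neutrino couplings break $SU(2)_L$, for example through mixing with sterile states [22].
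- The boson is light and has $C\gg1$, and it is either outside the family of Section II C (as in Ref. [8]) or below 5 MeV.
- Several bosons of different masses cancel in $\tau\to e\omega$ or $\tau\to3e$.

An observation of $\varepsilon_{e\tau}$ at NOνA or DUNE would therefore point to one of these situations, or to a mediator other than a Z′.

## References

[1] L. Wolfenstein, Phys. Rev. D 17, 2369 (1978).

[2] P. B. Denton, J. Gehrlein and R. Pestes, Phys. Rev. Lett. 126, 051801 (2021); S. S. Chatterjee and A. Palazzo, Phys. Rev. Lett. 126, 051802 (2021).

[3] Soumya C. and R. Mohanta, arXiv:1701.00327.

[4] KM3NeT Collaboration, arXiv:2411.19078; J. Krishnamoorthi, A. Kumar and S. K. Agarwalla, arXiv:2604.16157.

[5] S. Antusch, J. P. Baumann and E. Fernández-Martínez, arXiv:0807.1003; M. B. Gavela, D. Hernández, T. Ota and W. Winter, arXiv:0809.3451; S. Davidson and M. Gorbahn, arXiv:1909.07406.

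[6] A. Cherchiglia, arXiv:2606.13983.

[7] J. Heeck, arXiv:1602.03810.

[8] Y. Farzan and I. M. Shoemaker, arXiv:1512.09147.

[9] J. Heeck, M. Lindner, W. Rodejohann and S. Vogl, arXiv:1812.04067.

[10] P. Coloma, M. C. Gonzalez-Garcia and M. Maltoni, arXiv:2009.14220.

[11] I. Esteban et al., arXiv:1805.04530; P. Coloma et al., arXiv:2305.07698.

[12] A. Pich, Prog. Part. Nucl. Phys. 75, 41 (2014).

[13] Particle Data Group, Phys. Rev. D 110, 030001 (2024).

[14] Belle Collaboration, arXiv:2503.22195.

[15] A. Bharucha, D. M. Straub and R. Zwicky, arXiv:1503.05534.

[16] Belle Collaboration, arXiv:2301.03768.

[17] Y. Kuno and Y. Okada, Rev. Mod. Phys. 73, 151 (2001).

[18] Belle II Collaboration, arXiv:2507.18236.

[19] TEXONO Collaboration, Phys. Rev. D 81, 072001 (2010).

[20] COHERENT Collaboration, Phys. Rev. Lett. 129, 081801 (2022).

[21] L. Mandelstam and I. Tamm, J. Phys. (USSR) 9, 249 (1945).

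[22] Y. Farzan and J. Heeck, arXiv:1607.07616.
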